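# MONADIC GAMES OF LENGTH $\omega_1$ MAY ALL BE DETERMINED

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Büchi and Landweber proved that games of length $\omega$ with a monadic winning condition are determined, and Rabinovich extended this to all countable lengths. Larson and Shelah found such a game of length $\omega_1$ which is consistently undetermined. We prove Shelah's conjecture that, consistently, all monadic games of length $\omega_1$ are determined. In our models the winner is computable, and determinacy extends to all lengths below $\omega_2$.

## 0. Introduction

A *monadic game* $G^\alpha_\varphi$ is given by an ordinal $\alpha$ and a monadic second-order sentence $\varphi$ about words. In each round $\xi<\alpha$, Player I chooses a letter from a finite alphabet and Player II answers with a letter. Player I wins if the resulting word satisfies $\varphi$. The game is *determined* if one of the players has a winning strategy.

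For $\alpha=\omega$ every such game is determined and the winner can be computed from $\varphi$ ([BuLa]). Both statements hold for every countable $\alpha$ ([Ra]).

At $\omega_1$ the monadic theory is still decidable ([Bu]), but the games depend on set theory. In the *splitting game* of [LaSh], one player accepts or rejects each countable ordinal in turn, and his opponent, Split, colours each accepted ordinal $0$ or $1$. Split wins if the accepted set is nonstationary or both colours are stationary. Larson and Shelah showed that one can force a winning strategy for either player, or for neither.

So ZFC does not prove that all monadic games of length $\omega_1$ are determined. It remained open whether ZFC refutes this, that is, whether winners can be provided for all these games at once. Shelah conjectured that they can; the conjecture is reported in [Ra]. We prove it, in a stronger form.

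**Theorem.** *There is an algorithm which assigns one of the two players to each sentence $\varphi$, such that the following hold in $L$. They also hold in a forcing extension, with the same reals and cofinalities, of any model of GCH.*

1. *For every $\varphi$, the player assigned to $\varphi$ has a winning strategy in $G^{\omega_1}_\varphi$.*
2. *For every $\varphi$ and every $\alpha<\omega_2$, the game $G^\alpha_\varphi$ is determined.*

In fact clause 1 is equivalent to a combinatorial principle (A), and (A) implies clause 2.

Our preservation theorem parallels one of Lifsches and Shelah [LiSh]. They cut two sets into pieces along a suitable club, and build a third set by taking each piece from one of the two. Such *shufflings* preserve partial theories, and a generic shuffling is used there to rule out an interpretation of arithmetic. Here we shuffle strategies. The play is cut into countable blocks, and in each block a player follows one of finitely many auxiliary strategies. The theory of the play then depends only on which results occur stationarily often.

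The difficulty is that the shuffling has to be chosen during the play, while stationarity is settled only at its end. Principle (A) supplies the player, in each block, with an ordered list of the possible results. On a club, the list starts with the results that will turn out to be nonstationary, always in the same order. The rest of the list may be wrong, and the player does not know where the correct part ends. We show that this is enough.

In §1 and §2 we collect facts about games and partial theories. The preservation theorem is proved in §3, and strategies are shuffled in §4. In §5 we obtain (A) in $L$ and by forcing. In §6 we decompose an arbitrary monadic game into games of the kind solved in §4.

Several other ingredients are borrowed. The tables of §1 are a version of the game types of [Ra]. Our lists play the part of the latest appearance records of [GuHa], and the recursion in §4 is that of McNaughton and Zielonka for games of length $\omega$ ([McN], [Zi]). The argument in $L$ is Jensen's least witness argument ([Je]). The forcing follows the usual pattern of adding a guess and then shooting clubs on which it is correct. Its closest predecessor is the forcing of a strategy for Split in [LaSh].

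## 1. Games and blocks

A *word* is a nonempty well ordered sequence of letters from a finite alphabet. Letters are coded by tuples of unary predicates. A play of $G^\alpha_\varphi$ is a word of length $\alpha$ over the product $\Sigma$ of the two players' alphabets. A strategy is an arbitrary function of the earlier moves. "Almost all" means "all in some club subset of $\omega_1$".

**Definition 1.1.** A *block* is a game of perfect information between I and II, possibly transfinite, in which every play has a *result* in a fixed finite set $\mathrm{Res}$.

1. A player *can force* $A\subseteq \mathrm{Res}$ if he has a strategy all of whose plays have their result in $A$.
2. The block is *determined* if for every $A$, either I can force $A$ or II can force $\mathrm{Res}\setminus A$.
3. The *table* of the block is the family of sets that I can force.

The two players cannot force disjoint sets. Hence the table of a determined block also tells us which sets II can force.

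**Lemma 1.2.** *Let $\kappa\in\{\omega,\omega_1\}$. Let $G$ consist of $\kappa$ blocks played in succession, all determined and with the same result set and the same table $\mathcal F$. Some results may be declared final; a final result ends the game. Suppose the winner is given by a monadic sentence about the sequence of results, which ignores everything after a final result.*

*Then there is a monadic game $G^*$ of length $\kappa$, computable from these data, such that a player who has a winning strategy in $G^*$ has one in $G$.*

**Proof.** In each round of $G^*$, I names a set $A\in\mathcal F$ and II names a result $r\in A$. An illegal answer is read as the least member of $A$. The sequence of results is judged as in $G$.

Given a strategy for I in $G^*$, he forces in the current block the set that it names. He treats the actual result as the answer of II.

Given a strategy for II and a position in $G^*$, let $B$ be the set of its answers to the various $A\in\mathcal F$. Then $B$ meets every member of $\mathcal F$, so $\mathrm{Res}\setminus B\notin\mathcal F$ and II can force $B$. He does so. The actual result is the answer to some $A$, and he records this $A$ as the move of I.

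In both cases the results of the real play are those of a play of $G^*$ that follows the given strategy. ♡

## 2. Partial theories

**Definition 2.1.** For a word $u$, $Th^0(u)$ records which letters occur in $u$, and for which pairs $a,b$ some occurrence of $a$ precedes an occurrence of $b$. Let
$$Th^{n+1}(u)=\{Th^n(u,Z): Z\subseteq \mathrm{dom}(u)\},$$
where $(u,Z)$ is $u$ with one more predicate.

We use the following known results.

**Theorem 2.2.**

1. *For each $n$ and each alphabet there is a computable finite set containing all the theories $Th^n(u)$, and each theory is defined by a computable sentence. From a sentence $\varphi$ one can compute an $n$ such that $Th^n(u)$ effectively decides whether $u\models\varphi$* ([Sh, §2]).
2. *The $n$-theory of a concatenation of words $u_i$ depends only on the sequence of their $n$-theories $t_i$. We denote it by $\prod_i t_i$. For each $t$ one can compute a monadic sentence which holds of the word $\langle t_i\rangle_i$ exactly when $\prod_i t_i=t$* ([Sh, Theorem 2.4]).
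3. *For a word of length $\omega_1$ there is a club $C$ such that, for every $\beta$, the $n$-theory of the segment $[\beta,\gamma)$ is the same for all $\gamma\in C$ above $\beta$* ([Sh, Lemma 4.1], [LiSh, Lemma 2.10]).
4. *The monadic theories of $\omega$ and of $\omega_1$ are decidable* (see [Bu]).
5. *Monadic games of length $\omega$ are determined, and the winner is computable* ([BuLa]).

**Notation 2.3.** Fix $n$ and an alphabet. Let $T$ be the set of $n$-theories of countable words, and $U$ the set of $n$-theories of words of length $\omega_1$. We write $st$ for the product of two theories, and $t^\omega$ for the product of $\omega$ copies of $t$.

By Ramsey's theorem, every product of an $\omega$-sequence from $T$ has the form $xe^\omega$, where $ee=e$ and $xe=x$. Here $x$ is the product of a nonempty initial part of the sequence, and $e$ is the product of finitely many consecutive terms. Consequently $T$ is generated from the one-letter theories by products and $\omega$-powers. By 2.2, the sets $T$ and $U$ and these operations are computable.

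We use Green's relations on the finite semigroup $T$. Two elements are $\mathcal R$-, $\mathcal L$- or $\mathcal J$-equivalent if they generate the same right, left or two-sided ideal, and $\mathcal H=\mathcal R\cap\mathcal L$. The following facts are standard (see [PePi]).

- If $st\,\mathcal J\,s$ then $st\,\mathcal R\,s$. If $st\,\mathcal J\,t$ then $st\,\mathcal L\,t$.
- If $s\,\mathcal L\,s'$ then $st\,\mathcal L\,s't$.
- If $e,f$ are $\mathcal J$-equivalent idempotents, then $e=ab$ and $f=ba$ for some $a,b$.
- All $\mathcal H$-classes inside one $\mathcal J$-class have the same size. The $\mathcal H$-class of an idempotent is a group.

**Definition 2.4.** Let $s\in T$ and $\emptyset\ne O\subseteq T$. The pair $(s,O)$ is *suitable* if

(a) $sb=s$ for every $b\in O$, and

(b) the product of every nonempty countable well ordered sequence from $O$ equals its first term.

It suffices to check (b) for sequences of length $2$ and $\omega$. The general case follows by induction on the length, since a sequence of countable limit length can be cut into $\omega$ shorter ones.

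The next lemma is the source of suitable pairs. Arguments of this kind are familiar from the theory of ordinal semigroups ([BeCa]).

**Lemma 2.5.** *Let $K'\subset K$ be ideals of $T$, with $K'$ possibly empty, such that $J=K\setminus K'$ is a single $\mathcal J$-class. Let*
$$\Lambda=J\cap\{xe^\omega : x,e\in K,\ ee=e,\ xe=x\}.$$
*Let $s\in\Lambda$ and $O=\{b\in\Lambda: sb\in J\}$. If $O\neq\emptyset$, then $(s,O)$ is suitable.*

**Proof.** If $e,f\in J$ are idempotents, write $e=ab$ and $f=ba$. Then $e^\omega=af^\omega$ and $f^\omega=be^\omega$. So
$$e^\omega\,\mathcal L\,f^\omega. \tag{1}$$
If moreover $x\in J$ and $xe=x$, then $x\,\mathcal L\,e$, and so
$$xe^\omega\,\mathcal L\,e^\omega. \tag{2}$$
Now let $xe^\omega\in\Lambda$ be written as in the definition. The elements $x,e,e^\omega$ belong to $K$, and none of them belongs to the ideal $K'$. So they all lie in $J$. By (1) and (2), all members of $\Lambda$ are $\mathcal L$-equivalent. Also $f^\omega\in J$ for every idempotent $f\in J$.

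Next we show that the $\mathcal H$-classes in $J$ are singletons. Take an idempotent $e\in J$. Since $ee^\omega=e^\omega\in J$, we have $e=e^\omega c$ for some possibly empty $c$. If $g\,\mathcal H\,e$, then some power of $g$ is $e$. So $g^\omega=e^\omega$ and $ge^\omega=e^\omega$. Multiplying by $c$ gives $ge=e$, that is, $g=e$.

For $b\in O$ we have $sb\,\mathcal R\,s$ and $sb\,\mathcal L\,b\,\mathcal L\,s$. Hence $sb=s$. The set $O$ does not depend on the choice of $s\in\Lambda$, because the members of $\Lambda$ are $\mathcal L$-equivalent. Therefore $bb'=b$ for all $b,b'\in O$.

Finally, the product of an $\omega$-sequence $b_0,b_1,\dots$ from $O$ has the form $b_0e^\omega$, with $e\in O$ and $b_0e=b_0$. By (2) it lies in $J$, hence in $\Lambda$. It is thus both $\mathcal L$- and $\mathcal R$-equivalent to $b_0$, so it equals $b_0$. ♡

## 3. Shufflings along $\omega_1$

**Definition 3.1.** A *shuffling* of a finite set $O$ is a sequence $r\in O^{\omega_1}$. Its *spectrum* $\mathrm{sp}(r)$ is the set of values that $r$ takes on a stationary set. The spectrum is nonempty, and $r(\xi)\in\mathrm{sp}(r)$ for almost all $\xi$.

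When $O$ is a set of theories, these are formal shufflings in the sense of [LiSh, §5], with finitely many sources instead of two. We need the following form of the preservation theorem. It reflects the analysis of $\omega_1$ in [Bu] and [Sh]. We give a proof because it matters that the same $n$ appears in the hypothesis and in the conclusion.

**Theorem 3.2.** *Let $(s,O)$ be a suitable pair of $n$-theories. If $\langle b_\xi\rangle$ and $\langle b'_\xi\rangle$ are shufflings of $O$ with the same spectrum $R$, then*
$$s\prod_{\xi<\omega_1}b_\xi=s\prod_{\xi<\omega_1}b'_\xi .$$

**Proof.** We use induction on $n$, for all alphabets together. Let $u$ consist of a countable word of theory $s$, followed by countable words $u_\xi$ of theory $b_\xi$. Let $u'$ be built in the same way from $\langle b'_\xi\rangle$.

For $\xi<\eta<\omega_1$, let $u[\xi,\eta)$ be the concatenation of the $u_\zeta$ with $\xi\le\zeta<\eta$. Let $u[\eta)$ be the whole part of $u$ preceding $u_\eta$. By suitability, their theories are $b_\xi$ and $s$ respectively. The same applies to $u'$.

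For $n=0$, the theory of $u$ is already attained by some $u[\eta)$. So it is $s$, and so is the theory of $u'$.

Now suppose that $s$ and the members of $O$ are $(n+1)$-theories, and let $Z\subseteq\mathrm{dom}(u)$. We must find $Z'$ with $Th^n(u',Z')=Th^n(u,Z)$. The other direction is symmetric.

By 2.2(3) there are a club $C\subseteq\omega_1$ and $n$-theories $t_*$ and $t_\xi$ $(\xi\in C)$ such that, for $\xi<\eta$ in $C$,
$$Th^n(u[\xi),Z)=t_*,\qquad Th^n(u[\xi,\eta),Z)=t_\xi .$$
Note that $t_*\in s$ and $t_\xi\in b_\xi$. Let $D$ be the set of pairs $(b,t)$ that equal $(b_\xi,t_\xi)$ for stationarily many $\xi$. Shrinking $C$, we may assume that $(b_\xi,t_\xi)\in D$ for all $\xi\in C$. The first projection of $D$ is $R$. Call the second projection $O'$.

The pair $(t_*,O')$ is suitable. Clause (a) follows by considering two points of $C$. For (b), let $t^0,t^1,\dots$ be a finite sequence or an $\omega$-sequence from $O'$. Choose $\xi_0<\xi_1<\dots$ in $C$ with $t_{\xi_j}=t^j$. The product of the sequence is the theory of a segment from $\xi_0$ to a later point of $C$, so it is $t^0$.

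Choose a club $C'$ on which $b'_\xi\in R$. Every stationary subset of $\omega_1$ can be split into any finite number of stationary sets. So we can choose $t'_\xi$ for $\xi\in C'$ such that $(b'_\xi,t'_\xi)\in D$ and every pair in $D$ occurs stationarily often.

We now define $Z'$ piece by piece. The word $u'[\min C')$ has $(n+1)$-theory $s$, so we can give it the $n$-theory $t_*$. If $\xi<\eta$ are consecutive points of $C'$, then $u'[\xi,\eta)$ has $(n+1)$-theory $b'_\xi$, so we can give it the $n$-theory $t'_\xi$. Thus
$$Th^n(u,Z)=t_*\prod_{\xi\in C}t_\xi,\qquad Th^n(u',Z')=t_*\prod_{\xi\in C'}t'_\xi .$$
The increasing enumeration of a club is the identity almost everywhere. So both products are shufflings of $O'$ with spectrum $O'$, and the induction hypothesis applies. ♡

**Conclusion 3.3.** *For $(s,O)$ suitable and $\emptyset\ne R\subseteq O$, the common value in 3.2 is a computable element $\mathrm{val}(s,R)\in U$.*

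**Proof.** For each $t$, the statement "some shuffling $\langle b_\xi\rangle$ with spectrum $R$ satisfies $s\prod b_\xi=t$" is a monadic sentence about $\omega_1$, by 2.2(2). Now use 2.2(4). ♡

## 4. Shuffling strategies

**Definition 4.1.** Let $O$ be a finite nonempty set. A *list* is a linear ordering of $O$. A sequence of lists $\langle\pi_\xi:\xi<\omega_1\rangle$ *anticipates* $r\in O^{\omega_1}$ if there is a single enumeration $\nu$ of $O\setminus\mathrm{sp}(r)$ such that $\pi_\xi$ begins with $\nu$ for almost all $\xi$.

The *anticipation principle* is the following statement.

> **(A)** For every finite nonempty $O$ there is a function $\Pi$ from $O^{<\omega_1}$ to lists such that $\langle\Pi(r{\restriction}\xi):\xi<\omega_1\rangle$ anticipates $r$, for every $r\in O^{\omega_1}$.

**Example.** Under (A), Split wins the splitting game. Let $O=\{\text{rejected},0,1\}$, and let Split use whichever colour comes first in the current list. If some colour is nonstationary, then almost everywhere he intends to use one fixed nonstationary colour. So the accepted set is nonstationary.

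**Definition 4.2.** Let $\Gamma$ be a block, and let $\mathrm{Res}=O\cup E_{\rm I}\cup E_{\rm II}$ be a partition of its results. Let the nonempty subsets of $O$ be partitioned into $\mathcal W_{\rm I}$ and $\mathcal W_{\rm II}$.

In the *repetition game*, $\Gamma$ is played up to $\omega_1$ times. A result in $E_P$ ends the game with a win for player $P$. If all $\omega_1$ results lie in $O$, then $P$ wins when their spectrum belongs to $\mathcal W_P$.

**Theorem 4.3.** *Assume (A). If $\Gamma$ is determined, then so is the repetition game. The winner is computable from the table of $\Gamma$ and the two partitions.*

**Proof.** We may assume $O\ne\emptyset$. Consider all partitions $\mathrm{Res}=Q\cup D_{\rm I}\cup D_{\rm II}$ with $Q\subseteq O$. By induction on $|Q|$ we assign to each of them a player $P$ and a function $f$ on lists, with two properties.

(i) For every list $\pi$, we have $f(\pi)\subseteq Q\cup D_P$, and $P$ can force $f(\pi)$ in $\Gamma$.

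(ii) Suppose $r\in O^{\omega_1}$, $\mathrm{sp}(r)\subseteq Q$, the sequence $\langle\pi_\xi\rangle$ anticipates $r$, and $r(\xi)\in f(\pi_\xi)$ for almost all $\xi$. Then $\mathrm{sp}(r)\in\mathcal W_P$.

If $Q=\emptyset$, let $P$ be the player who can force $D_P$, and let $f$ have the constant value $D_P$. Clause (ii) is vacuous.

If $Q\ne\emptyset$, let $X$ be the player with $Q\in\mathcal W_X$, and let $Y$ be his opponent. For $q\in Q$, consider the partition obtained by moving $q$ from $Q$ to $D_X$. Let $P_q$ and $f_q$ be assigned to it.

*Case 1: $P_q=Y$ for some $q$.* Take $P=Y$ and $f=f_q$. Clause (i) is clear. No value of $f$ contains $q$. So in the situation of (ii) we have $\mathrm{sp}(r)\subseteq Q\setminus\{q\}$, and the induction hypothesis applies.

*Case 2: $P_q=X$ for all $q$.* Take $P=X$. Let $f(\pi)=f_q(\pi)$, where $q$ is the first member of $Q$ in the list $\pi$. Again (i) is clear.

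In the situation of (ii), if $\mathrm{sp}(r)=Q$ we are done by the choice of $X$. Otherwise the enumeration $\nu$ of Definition 4.1 contains a member of $Q$. Let $q$ be the first one. Then $\mathrm{sp}(r)\subseteq Q\setminus\{q\}$, and $f(\pi_\xi)=f_q(\pi_\xi)$ for almost all $\xi$. The induction hypothesis gives $\mathrm{sp}(r)\in\mathcal W_X$.

Now let $P$ and $f$ be assigned to the partition $O\cup E_{\rm I}\cup E_{\rm II}$, and let $\Pi$ be given by (A). If the results of the first $\xi$ blocks form the sequence $z\in O^\xi$, player $P$ forces $f(\Pi(z))$ in the next block. By (i) he wins if the game ends early. By (ii) he wins if it does not.

The recursion that determines $P$ uses only the table and the two partitions. ♡

## 5. Two models of (A)

It suffices to treat the sets $O=m=\{0,\dots,m-1\}$, for $0<m<\omega$.

**Theorem 5.1.** *If $V=L$, then (A) holds.*

**Proof.** Let $z\in m^\xi$, where $\xi\le\omega_1$ is a limit ordinal. A *witness* for $i<m$ is a closed unbounded subset of $\xi$ on which $z$ omits the value $i$.

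Define a list $\Pi(z)$ as follows. First come the values that have a witness, arranged according to the $<_L$-order of their $<_L$-least witnesses. Then come the remaining values. Ties are broken by the natural order of $m$. For sequences of other lengths, $\Pi$ is arbitrary.

Let $r\in m^{\omega_1}$. The values having a witness for $r$ are exactly those outside $\mathrm{sp}(r)$. Let $\nu$ be the initial part of $\Pi(r)$ that enumerates them.

For almost all $\xi$ there is a countable $M\prec L_{\omega_2}$ with $r\in M$ and $M\cap\omega_1=\xi$. By condensation, $M$ collapses to some $L_\beta$, and $r$ is sent to $r{\restriction}\xi$. By elementarity, the values having a witness for $r{\restriction}\xi$ inside $L_\beta$ are exactly those in $\nu$. Their least witnesses in $L_\beta$ are ordered in the same way as for $r$.

Being a witness is absolute, and $L_\beta$ is an initial segment of $<_L$. So these are the true least witnesses, and every witness for any other value comes after all of them. Hence $\Pi(r{\restriction}\xi)$ begins with $\nu$. ♡

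This already suffices for consistency. The next theorem shows that the conclusion is not peculiar to $L$.

**Theorem 5.2.** *Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is an $\aleph_2$-c.c. forcing which adds no $\omega$-sequences of ordinals and forces (A).*

**Proof.** We handle all $m$ together, regarding sequences that belong to different $m$ as different. We define a countable support iteration $\langle \mathbb P_\alpha,\mathbb Q_\alpha:\alpha<\omega_2\rangle$.

The conditions of $\mathbb Q_0$ are the countable partial functions assigning a list to sequences in the sets $m^{<\omega_1}$. They are ordered by extension. Let $\Pi$ be the union of the generic filter.

At a stage $\alpha>0$, a bookkeeping function gives a $\mathbb P_\alpha$-name for some $r_\alpha\in m_\alpha^{\omega_1}$. In $V^{\mathbb P_\alpha}$ we define $\nu_\alpha$ as follows. Take the longest $\nu_\beta$ with $0<\beta<\alpha$ and $r_\beta=r_\alpha$, or the empty sequence if there is none. Append to it, in increasing order, the remaining values outside $\mathrm{sp}(r_\alpha)$.

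Nonstationary sets stay nonstationary. So $\nu_\alpha$ enumerates $m_\alpha\setminus\mathrm{sp}(r_\alpha)$ as computed at stage $\alpha$, and it extends all the earlier $\nu_\beta$ attached to the same sequence.

The conditions of $\mathbb Q_\alpha$ are the countable closed sets $c\subseteq\omega_1$ such that $\Pi(r_\alpha{\restriction}\xi)$ begins with $\nu_\alpha$ at every accumulation point $\xi$ of $c$. They are ordered by end extension. An arbitrarily large isolated point can always be added to a condition.

Call a condition of the iteration *flat* if all its nontrivial coordinates are canonical names for objects of $V$.

*Claim. Let $1\le\alpha\le\omega_2$. Let $M$ be a countable elementary submodel of a large $H(\chi)$, containing $\alpha$ and the iteration. Let $\langle p_k:k<\omega\rangle$ be a sequence of successively stronger conditions in $\mathbb P_\alpha\cap M$ which meets every dense set in $M$. Then some flat condition is stronger than every $p_k$.*

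The claim implies that flat conditions are dense in $\mathbb P_\alpha$ and that $\mathbb P_\alpha$ adds no $\omega$-sequences of ordinals. We prove it by induction on $\alpha$.

Let $\delta=M\cap\omega_1$, and let $\beta\in M$ with $0<\beta<\alpha$. By the induction hypothesis for $\mathbb P_\beta$, the sequence $\langle p_k\rangle$ decides $m_\beta$, $\nu_\beta$, each coordinate $p_k(\beta)$, and each $r_\beta{\restriction}\xi$ with $\xi<\delta$. Let $z_\beta$ be the resulting value of $r_\beta{\restriction}\delta$. Let $c_\beta$ be the union of the values of the $p_k(\beta)$. By genericity, $c_\beta$ is unbounded in $\delta$.

If $z_\beta=z_\gamma$, then some $p_k$ forces $r_\beta=r_\gamma$. Otherwise some $p_k$ would decide a place where they differ, and this place would lie in $M$. So in this case one of $\nu_\beta,\nu_\gamma$ extends the other.

The function $\bigcup_kp_k(0)$ is defined only on sequences of length less than $\delta$. We can therefore extend it to a condition $q(0)$ which assigns to each $z_\beta$ a list beginning with $\nu_\beta$. Put $q(\beta)=c_\beta\cup\{\delta\}$ for $\beta\in M$ with $0<\beta<\alpha$, and let the other coordinates be trivial.

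By induction on $\beta$, $q{\restriction}\beta$ is a condition stronger than every $p_k{\restriction}\beta$. Indeed, the requirement on $q(\beta)$ at accumulation points below $\delta$ is inherited from the $p_k(\beta)$. The requirement at $\delta$ holds by the choice of $q(0)$. This proves the claim.

By CH, $\mathbb P_\alpha$ has a dense subset of size $\aleph_1$ for every $\alpha<\omega_2$. Among any $\aleph_2$ flat conditions of $\mathbb P_{\omega_2}$ there are two that agree on the intersection of their supports, by CH and the $\Delta$-system lemma. Their union is a condition. So $\mathbb P_{\omega_2}$ is $\aleph_2$-c.c. Since $2^{\aleph_1}=\aleph_2$, the bookkeeping can be arranged so that every $r\in m^{\omega_1}$ of the final model is $r_\alpha$ for cofinally many $\alpha$.

Given such an $r$, choose $\alpha$ with $r_\alpha=r$, so large that each nonstationary value of $r$ is already nonstationary at stage $\alpha$. Then $\nu_\alpha$ enumerates $m\setminus\mathrm{sp}(r)$ in the final model. The list $\Pi(r{\restriction}\xi)$ begins with $\nu_\alpha$ at every accumulation point $\xi$ of the club added by $\mathbb Q_\alpha$. ♡

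## 6. Determinacy

Fix the alphabet $\Sigma$ of the game and a number $n$. Let $T$ and $U$ be as in 2.3.

**Definition 6.1.** A *rule* is a set $S$ of countable words over $\Sigma$, none of which is a proper initial segment of another. In the block $\Gamma(S)$, the players play ordinary rounds and stop as soon as the word played belongs to $S$.

If they stop, the result is the $n$-theory of that word, and is called *short*. Otherwise they play $\omega_1$ rounds, the result is the $n$-theory of the whole word, and it is called *long*. Thus $\mathrm{Res}$ is the disjoint union of $T$ and $U$.

After countably many rounds there are still $\omega_1$ rounds left. So a new block may be started after any countable sequence of blocks with short results.

Choose ideals
$$T=K_0\supset K_1\supset\dots\supset K_l=\emptyset$$
such that each $K_j\setminus K_{j+1}$ is a single $\mathcal J$-class. This is done by repeatedly removing a maximal $\mathcal J$-class.

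**Theorem 6.2.** *Assume (A). For every $j\le l$ there is a rule $S_j$ such that $\Gamma(S_j)$ is determined and all its short results lie in $K_j$. The table of $\Gamma(S_j)$ is computable from $\Sigma$, $n$ and the chosen ideals.*

**Proof.** Let $S_0$ be the set of one-letter words. Its block is a finite game.

Suppose $S_j$ is given. Put $K=K_j$ and $K'=K_{j+1}$, and let $J$ and $\Lambda$ be as in 2.5. We construct $S_{j+1}$ in four steps.

STEP 1: *Repeating $\omega$ times.* Let $\Delta$ be the block in which $\Gamma(S_j)$ is played $\omega$ times in succession. A long result is final. The result of $\Delta$ is the theory of the whole word played.

By 2.2(2), the statement that this result lies in a given set is a monadic property of the sequence of results of the small blocks. By 1.2 and 2.2(5), $\Delta$ is determined and its table is computable.

A short result of $\Delta$ is the product of an $\omega$-sequence from $K$. By 2.3, it belongs to $\Lambda\cup K'$.

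STEP 2: *The new rule.* First play $\Delta$ once. If its result is long, the play is over. If its result is in $K'$, stop.

Otherwise the result is some $s\in\Lambda$. Let $O=\{b\in\Lambda:sb\in J\}$. Play $\Delta$ again and again, continuing through limit stages, as long as the results lie in $O$. Stop at the end of the first block whose result is short and not in $O$. Let $S_{j+1}$ be the set of words at which this procedure stops.

STEP 3: *The results of the new rule.* Suppose the first result is $s\in\Lambda$. By 2.5, after countably many further blocks with results in $O$, the theory of the word played is still $s$. There are three possibilities for the rest of the play.

- A short result $b\notin O$ occurs. The total result is $sb$, and it lies in $K'$. This is clear if $b\in K'$. If $b\in\Lambda$, then $sb\in K\setminus J$ by the definition of $O$.
- A long result $b$ occurs. The total result is the long result $sb$.
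- There are $\omega_1$ blocks, all with results in $O$. By 2.5 and 3.2, the total result is the long result $\mathrm{val}(s,R)$, where $R$ is their spectrum.

In particular, all short results of $\Gamma(S_{j+1})$ lie in $K'$.

STEP 4: *The new block is determined.* Let $A\subseteq\mathrm{Res}$. Suppose I aims at $A$ and II at its complement.

By Step 3, the game that remains after a first result $s\in\Lambda$ is a repetition game for $\Delta$, with
$$E_{\rm I}=\{b\in\mathrm{Res}\setminus O: sb\in A\},\qquad \mathcal W_{\rm I}=\{R:\emptyset\ne R\subseteq O,\ \mathrm{val}(s,R)\in A\}.$$
Here $sb$ counts as long exactly when $b$ is long. By 4.3 and 3.3 this game is determined, and its winner is computable.

Let $A^*$ consist of the members of $A\setminus\Lambda$, together with those $s\in\Lambda$ for which I wins the remaining game. If I can force $A^*$ in $\Delta$, then he can force $A$ in $\Gamma(S_{j+1})$. Otherwise II can force the complement of $A^*$ in $\Delta$, and so he can force the complement of $A$ in $\Gamma(S_{j+1})$.

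This proves determinacy and computes the new table. ♡

**Theorem 6.3.** *There is an algorithm, assigning a player to each sentence $\varphi$, for which the following are equivalent.*

(a) *The principle (A) holds.*

(b) *For every $\varphi$, the player assigned to $\varphi$ has a winning strategy in $G^{\omega_1}_\varphi$.*

**Proof.** Given $\varphi$, compute $n$ such that $n$-theories decide $\varphi$. Carry out the computation of the tables described in 6.2. This is a finite procedure which makes sense whether or not (A) holds. Assign I to $\varphi$ if the last table contains the set of long results that imply $\varphi$. Otherwise assign II.

Assume (A). Since $K_l=\emptyset$, the block $\Gamma(S_l)$ has no short results. So its plays are exactly the plays of length $\omega_1$, and (b) follows from 6.2.

Conversely, assume (b), and fix a finite nonempty $O$. Consider the game in which, in round $\xi$, I plays a list $\pi_\xi$ and II plays a value $r(\xi)\in O$. Player I wins if $\langle\pi_\xi\rangle$ anticipates $r$. This is a monadic game, and a winning strategy for I yields a function $\Pi$ as in (A), and conversely.

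By 5.1, I has a winning strategy in $L$. By the direction already proved, applied in $L$, the algorithm assigns I to this game. The output of an algorithm is the same in $L$ and in $V$. So by (b), I has a winning strategy in $V$. ♡

It remains to treat the other lengths.

**Theorem 6.4.** *Assume (A). Every monadic game of length less than $\omega_2$ is determined.*

**Proof.** Fix $n$. For $0<\alpha<\omega_2$, let $\Gamma_\alpha$ be the block consisting of exactly $\alpha$ rounds, whose result is the $n$-theory of the word played. We use the same finite result set for all $\alpha$. We show by induction on $\alpha$ that $\Gamma_\alpha$ is determined. The case $\alpha=1$ is clear.

Suppose $\alpha=\beta+\gamma$ with $0<\beta,\gamma<\alpha$, and let $A$ be a set of results. Let $A^*$ be the set of $s$ such that I can force $\{t:st\in A\}$ in $\Gamma_\gamma$. If I can force $A^*$ in $\Gamma_\beta$, then he can force $A$ in $\Gamma_\alpha$. Otherwise II can force the complement of $A$.

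In the remaining case, $\alpha$ is an additively indecomposable limit ordinal, of cofinality $\kappa\in\{\omega,\omega_1\}$. Choose an increasing cofinal sequence $\langle\alpha_\xi:\xi<\kappa\rangle$ of nonzero ordinals below $\alpha$. There are only finitely many tables. So, passing to a subsequence, we may assume that all the blocks $\Gamma_{\alpha_\xi}$ have the same table.

Every proper partial sum of this sequence is less than $\alpha$. At successor steps this follows from indecomposability, and at limit steps from $\mathrm{cf}(\alpha)=\kappa$. Hence $\sum_{\xi<\kappa}\alpha_\xi=\alpha$, and $\Gamma_\alpha$ consists of the blocks $\Gamma_{\alpha_\xi}$ played in succession.

By 2.2(2), membership of the total result in a given set is a monadic property of the sequence of their results. Lemma 1.2 reduces the question to a monadic game of length $\kappa$. That game is determined by 2.2(5) if $\kappa=\omega$, and by 6.3 if $\kappa=\omega_1$. ♡

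The theorem of the introduction follows from 5.1, 5.2, 6.3 and 6.4. Together with [LaSh] it gives:

**Conclusion 6.5.** *If ZFC is consistent, then the statement "every monadic game of length $\omega_1$ is determined" is independent of ZFC.* ♡
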